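\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\De}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vr}{\varphi}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}

\begin{document}
\title{A short proof of the scaling limit of the $(\nabla+\Delta)$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani, Dan and Hazra showed that the Gaussian interface with both a gradient and a Laplacian interaction rescales to the Gaussian free field. We derive their three limit theorems, in infinite volume, in bounded domains and in dimension one, from a single energy inequality. The inequality gives tightness, and weak compactness then identifies the covariance. No finite-difference error estimate or regularity theory is needed. The proof also covers Lipschitz domains and a larger range of Sobolev exponents.
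\end{abstract}
\maketitle

\section{Introduction}
The $(\nabla+\Delta)$-model is a random interface $\vr=(\vr_x)_{x\in\Z^d}$ whose energy penalizes both slope and curvature. With zero boundary conditions outside a finite set $\Lambda\subset\Z^d$, its law is
\begin{equation}\label{eq:Gibbs}
\prob_\Lambda(\mathrm d\vr):=\frac1{Z_\Lambda}\exp\Big(-\frac12\langle\vr,J\vr\rangle_{\ell^2(\Z^d)}\Big)\prod_{x\in\Lambda}\mathrm d\vr_x\prod_{x\notin\Lambda}\delta_0(\mathrm d\vr_x),
\end{equation}
where $J=-\kappa_1\Delta+\kappa_2\Delta^2$ with $\kappa_1,\kappa_2>0$, and
\[
\Delta v(x):=\frac1{2d}\sum_{i=1}^d\big(v(x+e_i)+v(x-e_i)-2v(x)\big).
\]
The two terms of $J$, taken separately, give the discrete Gaussian free field and the membrane model.

Cipriani, Dan and Hazra \cite{CDH} proved that the scaling limit is the continuum Gaussian free field (GFF) in every dimension. In infinite volume they use the Fourier representation of the covariance, Poisson summation and a tightness criterion from \cite{MN}. In finite volume they adapt the error analysis of Thom\'ee \cite{Thomee}, and obtain tightness from the convergence of the first discrete eigenvalue, eigenfunction bounds and Weyl's law. Their later paper \cite{CDH2} lets $\kappa_2$ depend on the mesh and handles the boundary with a cut-off function. It again rests on an error estimate for solutions that are smooth up to the boundary. De Nitti and Schweiger \cite{DS} treat fractional polyharmonic fields on Lipschitz domains through error estimates of low regularity, and Hwang \cite{Hwang} gives pointwise covariance asymptotics for the planar mixed model.

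Our purpose is to show that the scaling limit needs no error estimate. We use instead the compactness method for difference schemes, which goes back to Courant, Friedrichs and Lewy \cite{CFL}. The closest use of it known to us is by Hedenmalm, Mozolyako and Panov \cite[Section~7]{HMP}, for the Green's operator of the planar discrete Gaussian free field. Two other familiar ideas already appear in \cite{CDH}: comparison with the gradient energy, used there in $d=1$, and tightness through a second moment and a compact embedding. What we add is the observation that these tools give all three theorems of \cite{CDH} at once.

\section{Main results}
\subsection{The model and its generalizations}
As in \cite{Sakagawa,CDH}, we allow higher powers of the Laplacian in \eqref{eq:Gibbs}. We assume that for some $c>0$
\begin{equation}\label{eq:J}
J=\sum_{i=1}^K\kappa_i(-\Delta)^i,\qquad \kappa_1=1,\qquad \sum_{i=1}^K\kappa_ir^i\ge cr\quad\text{for }r\in[0,2].
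\end{equation}
The condition $\kappa_1=1$ is a normalization. The theorems of \cite{CDH} concern nonnegative $\kappa_i$, for which one can take $c=1$. With $k:=1/\sqrt{2d}$, the rescaled field is
\[
\Psi_N:=kN^{-\frac{d+2}2}\sum_{x\in\frac1N\Z^d}\vr_{Nx}\,\delta_x .
\]

\subsection{Infinite volume}
Let $d\ge3$ and $D=\R^d$. The field has law $\prob$, the centered Gaussian measure whose covariances are the limits of those of $\prob_{[-R,R]^d\cap\Z^d}$ as $R\to\infty$. These limits are known to exist, and Subsection~\ref{sub:energy} also shows this.

\begin{theorem}[Scaling limit in $d\ge3$]\label{thm:inf}
For every $\alpha<-d$, $\Psi_N$ converges in distribution in the local Besov--H\"older space $\mathcal C^\alpha_{loc}$ to the centered Gaussian field $\Psi$ with
\[
\var[(\Psi,f)]=\int_{\R^d}|\theta|^{-2}|\widehat f(\theta)|^2\De\theta,\qquad f\in C_c^\infty(\R^d).
\]
\end{theorem}

\subsection{Finite volume}
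Let $D\subset\R^d$ be a bounded Lipschitz domain. The field has law $\prob_{\Lambda_N}$, where the finite sets $\Lambda_N\subset\Z^d$ satisfy
\begin{equation}\label{eq:adm}
\Lambda_N\subset N\overline D,\qquad NA\cap\Z^d\subset\Lambda_N\ \text{ for each compact $A\subset D$ and all large $N$}.
\end{equation}
This includes the choice in \cite{CDH}, namely the sites whose ball of radius $K$ in the graph distance lies in $N\overline D$. Let $G_D$ be the Dirichlet Green's function of $-\Delta_c$ on $D$, where $\Delta_c:=\sum_i\partial_i^2$, and put
\begin{equation}\label{eq:sigma}
\sigma_D^2(f):=\iint_{D\times D}f(x)G_D(x,y)f(y)\De x\De y .
\end{equation}
The GFF $\Psi_D$ is the centered Gaussian field with $\var[(\Psi_D,f)]=\sigma_D^2(f)$.

\begin{theorem}[Scaling limit in a bounded domain]\label{thm:fin}
Let $d\ge2$. Then $\Psi_N$ converges in distribution to $\Psi_D$ in $\mathcal H^{-s}(D)$ for every $s\ge\lfloor d/2\rfloor+1$, and in particular for every $s>d$.
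\end{theorem}

For $d=1$ we take $D=(0,1)$ and any $\Lambda_N$ satisfying \eqref{eq:adm}, for example $\{2,\dots,N-2\}$. Let $\psi_N$ be the piecewise linear function with $\psi_N(j/N)=kN^{-1/2}\vr_j$ for $j\in\Z$.

\begin{theorem}[Scaling limit in $d=1$]\label{thm:one}
The law of $\psi_N$ on $C[0,1]$ converges weakly to that of the Brownian bridge.
\end{theorem}

\subsection{Idea of the proofs}
For $D=\R^d$ let $G_D$ be the Newtonian kernel, so that \eqref{eq:sigma} is the variance in Theorem~\ref{thm:inf}. The three theorems are deduced from the following statement.

\begin{proposition}\label{prop:main}
In each of the settings above, and for every $s>d/2$, $\Psi_N$ converges in distribution in $H^{-s}_{loc}(\R^d)$. The limit, tested against any $f\in C_c^\infty(\R^d)$, has law $\mathcal N(0,\sigma_D^2(f))$.
\end{proposition}

The variance of $(\Psi_N,f)$ is the energy of the solution of a discrete Dirichlet problem with source $f$. Since $J\ge c(-\Delta)$, this energy is bounded in terms of the size of $f$ alone. Applied to plane waves, the bound gives tightness. It also gives a weak limit point of the discrete solutions. To identify that limit we let the difference operator act on a smooth test function supported inside $D$. The higher powers of $\Delta$ then vanish in the limit, and they never have to be estimated near the boundary.

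\subsection{Outlook}
The operator enters only through \eqref{eq:coercive} and \eqref{eq:consistent} below. Both remain true for $J=-\Delta+\kappa(N)\Delta^2$ with $0\le\kappa(N)=o(N^2)$, so the same proof covers the free field regime of \cite{CDH2}. Unlike the error estimates of \cite{CDH,CDH2}, it gives no rate of convergence for the variances.

\medskip
\noindent\emph{Structure of the article.} Section~\ref{sec:inf} contains the proof of Theorem~\ref{thm:inf}, and Section~\ref{sec:fin} those of Theorems~\ref{thm:fin} and~\ref{thm:one}. Section~\ref{sec:pde}, which does not depend on them, proves the energy inequality and Proposition~\ref{prop:main}.

\medskip
\noindent\emph{Notation.} Constants $C$ may vary but never depend on $N$ or $\Lambda_N$. The Fourier transform is unitary, and $\|T\|_{H^s}^2:=\int(1+|\theta|^2)^s|\widehat T(\theta)|^2\De\theta$. The separable Fr\'echet space $H^s_{loc}(\R^d)$ is defined by the seminorms $\|\chi T\|_{H^s}$, $\chi\in C_c^\infty(\R^d)$.

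\section{Infinite volume case}\label{sec:inf}
\subsection{Setup}
We use the definitions of \cite{FM}. Let $\alpha<0$ and $r:=-\lfloor\alpha\rfloor$. Let $\mathcal B^r$ be the set of functions $\eta\in C^r$ supported in the unit ball with $\|\eta\|_{C^r}\le1$, and write $\eta_x^\lambda:=\lambda^{-d}\eta((\cdot-x)/\lambda)$. The space $\mathcal C^\alpha$ is the completion of $C_c^\infty(\R^d)$ under
\[
\|T\|_{\mathcal C^\alpha}:=\sup\big\{\lambda^{-\alpha}|(T,\eta_x^\lambda)|:\ \lambda\in(0,1],\ x\in\R^d,\ \eta\in\mathcal B^r\big\}.
\]
Its local version $\mathcal C^\alpha_{loc}$ carries the seminorms $\|\chi T\|_{\mathcal C^\alpha}$, $\chi\in C_c^\infty(\R^d)$.

\subsection{Proof of Theorem~\ref{thm:inf}}
Given $\alpha<-d$, put $s:=-\alpha-d/2$, so that $d/2<s<r$. For $\lambda\le1$ and $\eta\in\mathcal B^r$,
\[
\|\eta_x^\lambda\|_{H^s}^2=\lambda^{-d}\int(1+\lambda^{-2}|\theta|^2)^s|\widehat\eta(\theta)|^2\De\theta\le\lambda^{-d-2s}\|\eta\|_{H^r}^2\le C\lambda^{2\alpha}.
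\]
By duality, $\|T\|_{\mathcal C^\alpha}\le C\|T\|_{H^{-s}}$. As $C_c^\infty(\R^d)$ is dense in $H^{-s}$, the space $H^{-s}_{loc}(\R^d)$ embeds continuously in $\mathcal C^\alpha_{loc}$. The theorem follows from Proposition~\ref{prop:main} by continuous mapping.\qed

\section{Finite volume case}\label{sec:fin}
\subsection{Setup}
Let $(g_j)$ be an orthonormal basis of $L^2(D)$ of Dirichlet eigenfunctions of $-\Delta_c$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. As in \cite{CDH}, $\mathcal H^{-s}(D)$ is the dual of the completion of $C_c^\infty(D)$ under
\[
\|f\|_{\mathcal H^s}^2:=\sum_j\lambda_j^s\langle f,g_j\rangle_{L^2}^2 .
\]

\subsection{Proof of Theorem~\ref{thm:fin}}
Let $m:=\lfloor d/2\rfloor+1\le s$ and $f\in C_c^\infty(D)$. Since $m$ is an integer and $\lambda_1>0$,
\[
\|f\|_{H^m}^2=\langle f,(1-\Delta_c)^mf\rangle_{L^2}=\sum_j(1+\lambda_j)^m\langle f,g_j\rangle_{L^2}^2\le C\|f\|_{\mathcal H^s}^2 .
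\]
If $\chi\in C_c^\infty(\R^d)$ equals $1$ on $D$, it follows that $|(T,f)|\le C\|\chi T\|_{H^{-m}}\|f\|_{\mathcal H^s}$. Thus restriction to $D$ maps $H^{-m}_{loc}(\R^d)$ continuously into $\mathcal H^{-s}(D)$. As $m>d/2$, Proposition~\ref{prop:main} gives the theorem.\qed

\begin{remark}
The following refinement is not used elsewhere. For smooth $D$ one can reach every $s>d/2$, with convergence in the norm $(\sum_j\lambda_j^{-s}a_j^2)^{1/2}$ of the coefficients $a_j^N:=(\Psi_N,g_j)$. Here the $g_j$, extended by zero, belong to $C_c(\R^d)$.

Indeed, the Dirichlet heat kernel is dominated by the free one, so $\sum_j\e^{-\tau\lambda_j}g_j(x)^2\le(4\pi\tau)^{-d/2}$. Fix $t\in(d/2,s)$ and integrate against $\tau^{t-1}\e^{-\tau}\De\tau$ to get $\sup_x\sum_j\lambda_j^{-t}g_j(x)^2<\infty$. Then \eqref{eq:varbound} gives $\E\sum_j\lambda_j^{-t}(a_j^N)^2\le C$, which is tightness in the stated norm. Lemma~\ref{lem:var}, applied to finite combinations of the $g_j$, identifies the limit as a sequence of independent $\mathcal N(0,\lambda_j^{-1})$ variables. Finally, the expansion of $f\in C_c^\infty(D)$ converges uniformly by Cauchy--Schwarz. Hence $(\Psi_N,f)=\sum_ja_j^N\langle f,g_j\rangle_{L^2}$, and convergence in $\mathcal H^{-s}(D)$ follows.
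\end{remark}

\subsection{One-dimensional case}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
The process $\psi_N$ is centered Gaussian, so \eqref{eq:incr} gives
\[
\E\big[(\psi_N(t)-\psi_N(t'))^4\big]\le C|t-t'|^2,\qquad t,t'\in\R.
\]
Since $\psi_N(-1)=0$, Kolmogorov's criterion gives tightness in $C[0,1]$. Let $\psi$ be a subsequential limit. By Skorokhod's representation we may assume that the subsequence converges uniformly almost surely. Along it, for $f\in C_c^\infty(0,1)$,
\[
(\Psi_N,f)=\frac1N\sum_j\psi_N(j/N)f(j/N)\longrightarrow\int_0^1\psi f .
\]
By Proposition~\ref{prop:main}, $\int_0^1\psi f$ has law $\mathcal N(0,\sigma_D^2(f))$. The same is true of the Brownian bridge, whose covariance is $G_D(x,y)=x\wedge y-xy$. These linear functionals determine a law on $C[0,1]$, so $\psi$ is a Brownian bridge.
\end{proof}

\section{Convergence of the discrete Dirichlet problem}\label{sec:pde}
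\subsection{Setup}
Put $p:=2$ if $D$ is bounded and $p:=2d/(d-2)$ if $D=\R^d$. Let $q$ be the conjugate exponent, and set
\[
X:=\{u\in L^p(\R^d):\ \nabla u\in L^2(\R^d),\ u=0\text{ a.e. outside }\overline D\},
\]
where $\nabla$ is the distributional gradient on $\R^d$. We use the standard fact that $C_c^\infty(D)$ is dense in $X$ for the norm $\|\nabla u\|_{L^2}$. For bounded Lipschitz $D$, it says that a function whose extension by zero lies in $H^1(\R^d)$ belongs to $H_0^1(D)$ \cite[Theorem~5.29]{AF}. For $D=\R^d$ one cuts off at radius $R$ and mollifies; by H\"older's inequality, the term containing the gradient of the cut-off is at most $C\|u\|_{L^p(|x|\ge R)}\to0$. Consequently, for $f\in C_c(\R^d)$, the problem
\begin{equation}\label{eq:weak}
u\in X,\qquad\int\nabla u\cdot\nabla w=\int fw\quad\text{for all }w\in C_c^\infty(D)
\end{equation}
has only one solution, the Green potential of $f$. It satisfies $\int fu=\sigma_D^2(f)$.

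Let $h:=1/N$. We identify a function on $h\Z^d$ with the step function that is constant on the cubes $x+[0,h)^d$, $x\in h\Z^d$. For continuous $f$, let $f_h$ be the step function that agrees with $f$ on $h\Z^d$. Define $\nabla_hv:=h^{-1}(v(\cdot+he_i)-v)_{i=1}^d$ and
\[
\Delta_hv:=\frac1{h^2}\sum_{i=1}^d\big(v(\cdot+he_i)+v(\cdot-he_i)-2v\big),\qquad
L_h:=\sum_{i=1}^K\kappa_i\Big(\frac{h^2}{2d}\Big)^{i-1}(-\Delta_h)^i .
\]
Thus $L_h$ is the operator $2dh^{-2}J$, moved to $h\Z^d$. Write $\En_h(v,w):=\int vL_hw$. On $\ell^2(\Z^d)$ the operator $-\Delta$ is self-adjoint with spectrum $[0,2]$, so \eqref{eq:J} gives $J\ge c(-\Delta)$. Summing by parts, for compactly supported step functions $v$,
\begin{equation}\label{eq:coercive}
\En_h(v,v)\ge c\|\nabla_hv\|_{L^2}^2 .
\end{equation}
Next let $w\in C_c^\infty(\R^d)$. A second difference quotient is a local average of the corresponding second derivative. Hence $\Delta_hw\to\Delta_cw$ uniformly, and each $\Delta_h^iw$ is bounded uniformly in $h$. Therefore
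\begin{equation}\label{eq:consistent}
L_hw_h=(L_hw)_h\longrightarrow-\Delta_cw\quad\text{uniformly, with supports in a fixed ball.}
\end{equation}

\subsection{The energy inequality}\label{sub:energy}
Let $\Lambda_N\subset N\overline D\cap\Z^d$ be finite, also when $D=\R^d$. Let $V_h$ be the space of functions on $h\Z^d$ that vanish outside $h\Lambda_N$. The first bound below is the usual discrete Poincar\'e or Sobolev inequality.

\begin{lemma}\label{lem:energy}
For all $v\in V_h$ one has $\|v\|_{L^p}\le C\|\nabla_hv\|_{L^2}\le C\,\En_h(v,v)^{1/2}$.
\end{lemma}
\begin{proof}
The second bound is \eqref{eq:coercive}. If $D$ is bounded, let $n$ be the least integer with $nh>\operatorname{diam}D$. Then $v$ and $v(\cdot+nhe_1)$ have disjoint supports in $h\Z^d$, and telescoping gives
\[
\|v\|_{L^2}\le\|v(\cdot+nhe_1)-v\|_{L^2}\le nh\|\nabla_hv\|_{L^2}\le(1+\operatorname{diam}D)\|\nabla_hv\|_{L^2}.
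\]
If $D=\R^d$, recall the Gagliardo--Nirenberg inequality: for $g\in BV(\R^d)$, the norm $\|g\|_{L^{d/(d-1)}}$ is at most $C$ times the total variation of $g$ \cite[Section~5.6]{EG}. The total variation of a step function is the sum of the $L^1$ norms of the components of $\nabla_hg$. Take $g=|v|^\gamma$ with $\gamma=1+p/2=p(d-1)/d$. From $\big||a|^\gamma-|b|^\gamma\big|\le\gamma(|a|^{p/2}+|b|^{p/2})|a-b|$ and Cauchy--Schwarz,
\[
\|v\|_{L^p}^{1+p/2}\le C\|\nabla_hg\|_{L^1}\le C\|v\|_{L^p}^{p/2}\|\nabla_hv\|_{L^2}.\qedhere
\]
\end{proof}

Under $\prob_{\Lambda_N}$, the function $\phi(x):=kN^{(d-2)/2}\vr_{Nx}$ has density proportional to $\exp(-\frac12\En_h(\phi,\phi))$ on $V_h$. It is therefore a standard Gaussian vector in the Euclidean space $(V_h,\En_h)$, and every linear form $\ell$ on $V_h$ satisfies
\begin{equation}\label{eq:dual}
\var[\ell(\phi)]=\sup\{\ell(v)^2:\ v\in V_h,\ \En_h(v,v)\le1\}.
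\end{equation}
Since $(\Psi_N,f)=\int f_h\phi$, Lemma~\ref{lem:energy} and H\"older's inequality give
\begin{equation}\label{eq:varbound}
\var[(\Psi_N,f)]\le C\|f_h\|_{L^q}^2,\qquad f\in C_c(\R^d).
\end{equation}
When $D=\R^d$, the variances increase with $\Lambda_N$ by \eqref{eq:dual} and stay bounded by \eqref{eq:varbound}. So $\prob$ exists, and \eqref{eq:varbound} holds under $\prob$ too. When $d=1$ we have $\psi_N(t)-\psi_N(t')=\int_{t'}^t\nabla_h\phi$, so \eqref{eq:dual}, \eqref{eq:coercive} and Cauchy--Schwarz give
\begin{equation}\label{eq:incr}
\var[\psi_N(t)-\psi_N(t')]\le c^{-1}|t-t'|.
\end{equation}

\subsection{Fluctuations of $(\Psi_N,f)$}
\begin{lemma}\label{lem:var}
In finite and in infinite volume, $\var[(\Psi_N,f)]\to\sigma_D^2(f)$ for every $f\in C_c(\R^d)$.
\end{lemma}
\begin{proof}
In infinite volume, replace $\prob$ by $\prob_{\Lambda_N}$, where $\Lambda_N$ is a centered box of radius at least $N^2$, so large that the variance of $(\Psi_N,f)$ changes by at most $1/N$. In all cases we now have finite sets satisfying \eqref{eq:adm}.

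Let $u^h\in V_h$ be defined by
\begin{equation}\label{eq:discrete}
\En_h(u^h,v)=\int f_hv\qquad\text{for all }v\in V_h .
\end{equation}
Then $(\Psi_N,f)=\En_h(u^h,\phi)$, so
\begin{equation}\label{eq:varu}
\var[(\Psi_N,f)]=\En_h(u^h,u^h)=\int f_hu^h .
\end{equation}
Since $f_h\to f$ in $L^q$, this quantity is bounded by \eqref{eq:varbound}. By Lemma~\ref{lem:energy}, every subsequence has a further subsequence along which $u^h\rightharpoonup u$ in $L^p$ and $\nabla_hu^h\rightharpoonup F$ in $L^2$. Moving the difference quotient onto a test function shows that $F=\nabla u$. Moreover $u^h$ vanishes at distance more than $h\sqrt d$ from $\overline D$. Hence $u\in X$.

Let $w\in C_c^\infty(D)$. By \eqref{eq:adm}, $w_h\in V_h$ for small $h$, so \eqref{eq:discrete} gives $\int u^hL_hw_h=\int f_hw_h$. Letting $h\to0$ and using \eqref{eq:consistent}, we obtain
\[
\int\nabla u\cdot\nabla w=-\int u\,\Delta_cw=\int fw .
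\]
Thus $u$ is the solution of \eqref{eq:weak}, and \eqref{eq:varu} tends to $\int fu=\sigma_D^2(f)$. This limit does not depend on the subsequence.
\end{proof}

\subsection{Tightness and proof of Proposition~\ref{prop:main}}
Fix $t\in(d/2,s)$ and $\chi\in C_c^\infty(\R^d)$. The real and imaginary parts of $x\mapsto\chi(x)\e^{-\mathrm i\theta\cdot x}$ are bounded by $|\chi|$. So \eqref{eq:varbound} gives $\E|\widehat{\chi\Psi_N}(\theta)|^2\le C_\chi$ for all $N$ and $\theta$, and
\[
\sup_N\E\|\chi\Psi_N\|_{H^{-t}}^2\le C_\chi\int_{\R^d}(1+|\theta|^2)^{-t}\De\theta<\infty .
\]
Take cut-offs $\chi_n$ equal to $1$ on the ball of radius $n$, and let $\varepsilon>0$. By Markov's inequality and a union bound, there are constants $M_n$ such that each $\Psi_N$ lies, with probability at least $1-\varepsilon$, in
\[
\{T:\ \|\chi_nT\|_{H^{-t}}\le M_n\text{ for all }n\}.
\]
By Rellich's theorem, a bounded sequence in $H^{-t}$ with supports in a fixed ball has a subsequence converging in $H^{-s}$. A diagonal argument shows that the set above is relatively compact in $H^{-s}_{loc}(\R^d)$. Hence $(\Psi_N)$ is tight in that space.

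By Lemma~\ref{lem:var}, any subsequential limit, tested against $f\in C_c^\infty(\R^d)$, has law $\mathcal N(0,\sigma_D^2(f))$. The maps $T\mapsto(T,f)$ generate the Borel $\sigma$-field of $H^{-s}_{loc}(\R^d)$, so by the Cram\'er--Wold theorem all subsequential limits have the same law.\qed

\end{document}
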